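\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\title[The Navier--Stokes--elastica system as a thin-body limit]{The Navier--Stokes--elastica system derived from thin nonlinear solids immersed in a fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

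\begin{document}

\begin{abstract}
We justify the model of an inextensible filament in a planar Navier--Stokes flow as the zero-thickness limit of a bulk fluid--structure problem. The solid is an incompressible, frame-indifferent Kelvin--Voigt material with inertia and without strain gradients. Displacements and rotations are of order one, fluid and filament act on each other in the limit, and the initial data only need bounded energy. Filaments with free ends and closed filaments are both covered. As a consequence, the limiting system has weak solutions up to the first self-contact, and for all times below an explicit energy threshold. The proof carries the mutual recovery sequences used by Friedrich and Machill for viscoelastic beams over to solenoidal vector fields that follow the moving solid.
\end{abstract}

\maketitle

\section{Introduction}

Flapping filaments and vesicles are commonly modeled as elastic curves or surfaces loaded by the jump of the fluid stress, see \cite{HSS,SZ}. In such models the reduced structure is postulated and then coupled to the fluid. It is a basic question whether the result is the limit of the problem in which the solid has positive thickness and obeys nonlinear elasticity. In this paper we answer the question in the plane, for large motions and with inertia.

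Without a fluid, thin-body limits are well developed. The rigidity estimate of \cite{FJM} led to bending theories for plates and rods \cite{FJM,MoMu}, to convergence of equilibria \cite{MMS,MS,DM}, and to dynamic results in the von K\'arm\'an regime \cite{AMM}. For quasistatic viscoelasticity with strain gradients, von K\'arm\'an theories were derived by {\sc Friedrich and Kru\v z\'ik} \cite{FK} and by {\sc Friedrich and Machill} \cite{FM}, and a bending theory for rods was recently derived by {\sc Neukamm and Richter} \cite{NR}.

With a fluid, bulk models and reduced models have mostly been studied separately. For bulk solids we refer to \cite{CS,BKS,KMT}. Weak solutions for plates and shells displaced in one fixed direction are constructed in \cite{CDEG,LR,MuSc,CGH}, and for an extensible beam moving in all directions in \cite{KSS}. Inextensible filaments have been analyzed in Stokes flow, see \cite{GKM} for closed planar curves, \cite{Zhou} for open ones, and \cite{Ohm} for three dimensions. The passages from a bulk solid to a reduced structure that we know of in this context start from linear elasticity and keep the interface fixed \cite{PS,BM}.

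Our setting is the following. A strip of length $L$ and thickness $h$ is deformed by a map $y$ with deformation gradient $F$, and the rest of $\R^2$ is filled with fluid. Both phases are incompressible and share one velocity field $v$, as in the immersed boundary formulation \cite{BG}. The equations are
\begin{equation}\label{eq:bulk}
\begin{aligned}
&\rho\big(\partial_tv+(v\cdot\nabla)v\big)+\nabla q=\Div\big(2\hat\nu\, e(v)+\Sigma\big),\\
&\Div v=0,\qquad \partial_ty=v\circ y .
\end{aligned}
\end{equation}
In the fluid, $\rho=1$, $\hat\nu=\nu$, and $\Sigma=0$. In the solid, $\rho=1+m_h/h$, $\hat\nu=\nu+\eta_h/h^3$, and $\Sigma\circ y=h^{-3}\partial_FW(F)F^\top$ for a stored energy $W$ with shear modulus $\mu$. We suppose that $m_h\to m\ge0$ and $\eta_h\to\eta\ge0$. With this scaling, bending forces and fluid forces have the same size.

In Theorem~\ref{thm:main} we prove that solutions of \eqref{eq:bulk} converge, along subsequences, to weak solutions of
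\begin{equation}\label{eq:limit}
\begin{cases}
\partial_tv+(v\cdot\nabla)v-\nu\Delta v+\nabla q=0,\qquad \Div v=0 &\text{in }\R^2\setminus\Gamma(t),\\[2pt]
\partial_t\gamma=v\circ\gamma,\qquad |\gamma'|=1,\qquad \mathcal M=\tfrac\mu3\kappa+\tfrac\eta3\partial_t\kappa,\\[2pt]
m\,\partial_t^2\gamma+(\mathcal M\gamma'^\perp)''-(\Lambda\gamma')'=[\![2\nu e(v)-q\Id]\!]\,\gamma'^\perp .
\end{cases}
\end{equation}
Here $\gamma(t,\cdot)$ parametrizes the filament $\Gamma(t)$, $\kappa=\gamma''\cdot\gamma'^\perp$ is its curvature, and $\Lambda$ is the multiplier of the length constraint. The jump is the value on the side of $\gamma'^\perp$ minus the value on the other side. At free ends, $\mathcal M=\mathcal M'=\Lambda=0$. For $\eta=0$ this is the classical undamped elastica, and the closed case is the planar vesicle model. To our knowledge, \eqref{eq:limit} has not been derived from a bulk model before, and the existence of large-data weak solutions, which we obtain as a corollary, is new as well.

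The starting point of the proof is the idea behind \cite[Theorem~6.5 and Lemma~6.6]{FM}, which goes back to \cite{FK}. The scaled strains of a bounded-energy sequence converge only weakly, and their limits are only partly known. One therefore perturbs the \emph{given} sequence in such a way that the strain increment converges \emph{strongly} to an optimal strain, and the same perturbation has to recover the dissipation. We use the infinitesimal form of this construction, with perturbations $\varphi_h\circ y_h$ for Eulerian fields $\varphi_h$. Test functions of this form appear in \cite{MS,DM}, and a multiplicative ansatz for large rotations appears in \cite{NR}.

The fluid and the inertia impose new requirements. The field $\varphi_h$ has to be solenoidal in the whole plane. Its strain has to be of order $h$ on a solid whose deformation is merely $W^{1,p}$. It must also be differentiable in time, although the energy gives no $L^2$-control on the angular velocity of the filament. We meet these requirements with one formula, see \eqref{eq:ansatz}. An infinitesimal bending is written as a superposition of rotations about hinges on the centerline, and their stream functions are blended with the inverse-distance weights of {\sc Shepard} \cite{Shepard}. No derivative of the centerline enters, and the correct transverse contraction comes out automatically. A second ingredient is a short proof that the velocities converge strongly. It only uses test functions supported in the fluid, and it rules out persistent fast stretching vibrations even for ill-prepared data.

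Let us state the limits of the result. It is two-dimensional, and the solid is isotropic and at least as viscous as the fluid. The coupled momentum balance is obtained at times when the limit curve has no self-contact, and we do not prove uniqueness. At positive thickness we construct solutions with a stress defect controlled by the energy defect. The convergence theorem covers these solutions and, in particular, every weak solution satisfying the energy inequality. The defect leaves no trace in the limit.

Section~\ref{sec:model} contains the models and the results. Section~\ref{sec:tools} provides two general tools, and Section~\ref{sec:rig} the rigidity estimates. Section~\ref{sec:1d} treats the test functions of the limiting model. In Section~\ref{sec:passage} we prove compactness, identify the limiting strains, and construct the recovery fields. The main results are proved in Section~\ref{sec:proofs}, and Appendix~\ref{sec:app} collects estimates for $W$.

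\subsection*{Notation}
We write $a^\perp=(-a_2,a_1)$, $\nabla^\perp\psi=(\nabla\psi)^\perp$, and $e(v)=\sym\nabla v$. The trace-free part of a matrix is denoted by $\dev$. The spaces $L^2_{\Div}$ and $H^1_{\Div}$ consist of the solenoidal fields in $L^2(\R^2;\R^2)$ and $H^1(\R^2;\R^2)$. A prime is the derivative in the length variable $s$. Time intervals are omitted from Bochner spaces when they are clear. Constants $C$ do not depend on $h$ unless $h$ is fixed.

\section{The model and main results}\label{sec:model}

\subsection{The bulk model}
We treat the \emph{open case} $I=(0,L)$ and the \emph{closed case} $I=\R/L\Z$ together. In the closed case, $|s-\sigma|$ denotes the distance in $I$. We work on the rescaled strip $\Omega=I\times(-\frac12,\frac12)$, with points $(s,z)$ and scaled gradient $\nabla_hy=(\partial_sy\,|\,h^{-1}\partial_zy)$.

\subsection*{Elastic energy}
On $\{\det F=1\}$, every frame-indifferent isotropic density is a function of $|F|^2$. We fix $p>2$ and let $W(F)=g(|F|^2)$, where $g\in C^3([0,\infty))$ is convex, $g(2)=0$, and
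\begin{equation}\label{eq:g}
g'(r)\ge C^{-1}(1+r)^{p/2-1},\qquad |g^{(j)}(r)|\le C(1+r)^{p/2-j}\quad(j=1,2,3).
\end{equation}
An example with $p=4$ is $g(r)=a(r-2)+b(r^2-4)$, where $a,b>0$. We put
\[
\mu=2g'(2),\qquad K(F)=\partial_FW(F)F^\top=2g'(|F|^2)FF^\top .
\]
The admissible deformations preserve area and satisfy the non-interpenetration condition of \cite{CN}:
\[
\mathcal A_h=\big\{y\in W^{1,p}(\Omega;\R^2):\ \det\nabla_hy=1\text{ a.e.},\ |y(\Omega)|=hL\big\}.
\]
Such maps are continuous on $\overline\Omega$. By the area formula \cite{MaMi}, if $\det\nabla_hy=1$, then the image of $h\dd s\dd z$ under $y$ has the multiplicity of $y$ as its density. Hence $y\in\mathcal A_h$ exactly when this density is at most one, and in that case
\begin{equation}\label{eq:area}
h\int_\Omega f\circ y\dd s\dd z=\int_{y(\Omega)}f\dd x\qquad\text{for all }f\in L^1(\R^2).
\end{equation}
The elastic energy and the elastic stress measure of $y\in\mathcal A_h$ are
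\[
\mathcal W_h(y)=\frac1{h^2}\int_\Omega W(\nabla_hy),\qquad \langle\Sigma_y,\Xi\rangle=\frac1{h^2}\int_\Omega K(\nabla_hy):\Xi\circ y .
\]

\subsection*{Inertia and dissipation}
Let $\nu>0$, and let $m_h,\eta_h\ge0$ converge to $m,\eta\in[0,\infty)$. The total energy and the dissipation rate are
\begin{align*}
\mathcal E_h(y,v)&=\frac12\int_{\R^2}|v|^2+\frac{m_h}2\int_\Omega|v\circ y|^2+\mathcal W_h(y),\\
\mathcal R_h(y,v)&=\nu\int_{\R^2}|\nabla v|^2+\frac{2\eta_h}{h^2}\int_\Omega|e(v)\circ y|^2 .
\end{align*}
The viscous stress is frame indifferent, because $2\,e(v)\circ y=F^{-\top}\partial_t(F^\top F)F^{-1}$ for $F=\nabla_hy$. We abbreviate the Navier--Stokes part of the weak formulation by
\[
\mathcal F(v,v^0;\varphi)=\int_0^\infty\!\!\int_{\R^2}\big(v\cdot\partial_t\varphi+v\otimes v:\nabla\varphi-\nu\nabla v:\nabla\varphi\big)+\int_{\R^2}v^0\cdot\varphi(0).
\]

\subsection*{Solutions of the bulk model}
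The following notion is modeled on the dissipative solutions of fluid dynamics, see e.g.\ \cite{FGSW}. The constant $C_0$ depends only on $g$ and is given by Lemma~\ref{lem:W}(iv).

\begin{definition}\label{def:bulk}
Let $y^0\in\mathcal A_h$ and $v^0\in L^2_{\Div}$. A \emph{dissipative solution} consists of $y\in C([0,\infty)\times\overline\Omega;\R^2)$ with $y(t)\in\mathcal A_h$ for all $t$, of $v\in L^\infty(L^2_{\Div})$ with $\nabla v\in L^2(L^2)$, and of a bounded, weakly$^*$ measurable family of symmetric matrix-valued measures $\Sigma(t)$ supported in $y(t,\overline\Omega)$, with the following properties.
\begin{itemize}
\item[(a)] $\partial_ty=v\circ y$ and $y(0)=y^0$.
\item[(b)] For all solenoidal $\varphi\in C_c^\infty([0,\infty)\times\R^2;\R^2)$,
\begin{multline}\label{eq:mom}
\mathcal F(v,v^0;\varphi)+m_h\int_0^\infty\!\!\int_\Omega\big(v\cdot\partial_t\varphi+v\otimes v:e(\varphi)\big)\circ y+m_h\int_\Omega\big(v^0\cdot\varphi(0)\big)\circ y^0\\
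=\int_0^\infty\Big(\langle\Sigma,e(\varphi)\rangle+\frac{2\eta_h}{h^2}\int_\Omega\big(e(v):e(\varphi)\big)\circ y\Big)\dd t .
\end{multline}
\item[(c)] For a.e.\ $t$, the energy defect
\[
\mathfrak d(t)=\mathcal E_h(y^0,v^0)-\mathcal E_h(y(t),v(t))-\int_0^t\mathcal R_h(y,v)
\]
is nonnegative, and the total variation of $\Sigma(t)-\Sigma_{y(t)}$ is at most $C_0\mathfrak d(t)$.
\end{itemize}
\end{definition}

The case $\Sigma=\Sigma_y$ is that of a weak solution of \eqref{eq:bulk} with energy inequality. Since $W$ is convex and $y$ is continuous, $\mathcal W_h(y(t))\le\mathcal E_h(y^0,v^0)$ holds for every $t$. By mollification, \eqref{eq:mom} extends to compactly supported solenoidal fields for which $\varphi$ and $\nabla\varphi$ are continuous and $\partial_t\varphi\in L^2(L^2)$.

\begin{proposition}[Solutions at positive thickness]\label{prop:exist}
For every $h>0$, $y^0\in\mathcal A_h$, and $v^0\in L^2_{\Div}$ there exists a dissipative solution.
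\end{proposition}

\subsection{Compactness and limiting variables}
From now on, $h$ runs through a null sequence. We consider data $(y_h^0,v_h^0)\in\mathcal A_h\times L^2_{\Div}$ such that
\begin{equation}\label{eq:data}
\begin{gathered}
E_*:=\limsup_{h\to0}\mathcal E_h(y_h^0,v_h^0)<\infty,\qquad y_h^0\to\gamma^0\ \text{ in }L^2(\Omega),\\
v_h^0\wto v^0\ \text{ in }L^2(\R^2),\qquad m_h\int_{-1/2}^{1/2}v_h^0\circ y_h^0\dd z\wto m\gamma^1\ \text{ in }L^2(I).
\end{gathered}
\end{equation}
If $m=0$, the last condition follows from the first. Functions on $I$ are identified with functions on $\Omega$ that do not depend on $z$.

\begin{proposition}[Compactness]\label{prop:comp}
Let $(y_h,v_h,\Sigma_h)$ be dissipative solutions with data as in \eqref{eq:data}. There exist a subsequence, a curve $\gamma\in C([0,\infty);C^1(\overline I;\R^2))$ with $|\gamma'|=1$, $\gamma(0)=\gamma^0$, and $\sup_t\|\gamma''(t)\|_{L^2}<\infty$, and a field $v\in L^\infty(L^2_{\Div})$ with $\nabla v\in L^2(L^2)$, such that for all $T>0$:
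\begin{itemize}
\item[(i)] $y_h\to\gamma$ uniformly on $[0,T]\times\overline\Omega$, and $\nabla_hy_h\to(\gamma'|\gamma'^\perp)$ in $L^\infty(0,T;L^2(\Omega))$;
\item[(ii)] $v_h\to v$ in $L^2(0,T;L^2_{\rm loc}(\R^2))$, and $\nabla v_h\wto\nabla v$ in $L^2(L^2)$;
\item[(iii)] $\partial_ty_h\to\partial_t\gamma=v\circ\gamma$ in $L^2((0,T)\times\Omega)$.
\end{itemize}
\end{proposition}

Here $v\circ\gamma$ is the trace given by Lemma~\ref{lem:trace}.

\subsection{The one-dimensional model}
For $\gamma$ as above, we set $\Gamma(t)=\gamma(t,\overline I)$, $\kappa=\gamma''\cdot\gamma'^\perp$, and
\[
\mathcal J=\{t\ge0:\ \gamma(t)\text{ is injective on }\overline I\}.
\]
Embeddings are open in $C^1$, so $\mathcal J$ is relatively open in $[0,\infty)$. The energy is
\[
\mathcal E_0(t)=\frac12\int_{\R^2}|v|^2+\frac m2\int_I|\partial_t\gamma|^2+\frac\mu6\int_I\kappa^2 .
\]
A \emph{test field} is a compactly supported solenoidal $\varphi\in L^\infty(W^{1,\infty}(\R^2))\cap H^1(L^2(\R^2))$ which vanishes for $t$ outside a compact interval $J\subset\mathcal J$ and for which $\xi=\varphi\circ\gamma$ satisfies
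\begin{equation}\label{eq:test}
\xi\in H^1(L^2(I)),\qquad \xi'=\omega\,\gamma'^\perp\quad\text{for some }\omega\in H^1(H^2(I)).
\end{equation}
This is the linearized length constraint, and $\omega$ is the variation of the tangent angle. Every pair $(\xi,\omega)$ as in \eqref{eq:test} that vanishes outside $J$ comes from a test field, provided that in the closed case $\int_I\xi\cdot\gamma'^\perp=0$. For the limits considered here, this follows from Lemma~\ref{lem:hinge} and Proposition~\ref{prop:rec}.

\begin{definition}\label{def:limit}
A pair $(\gamma,v)$ with the regularity stated in Proposition~\ref{prop:comp}, with $\partial_t\gamma=v\circ\gamma$, and with $\partial_t\kappa\in L^2(L^2(I))$ if $\eta>0$, is a \emph{weak solution} of \eqref{eq:limit} with data $(\gamma^0,\gamma^1,v^0)$ if the following holds.
\begin{itemize}
\item[(a)] $\mathcal F(v,v^0;\varphi)=0$ for all smooth solenoidal $\varphi$ with compact support in $\{(t,x):t\ge0,\ x\notin\Gamma(t)\}$.
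\item[(b)] For all test fields $\varphi$,
\begin{equation}\label{eq:weak}
\mathcal F(v,v^0;\varphi)+m\int_0^\infty\!\!\int_I\partial_t\gamma\cdot\partial_t\xi+m\int_I\gamma^1\cdot\xi(0)=\int_0^\infty\!\!\int_I\Big(\frac\mu3\kappa+\frac\eta3\partial_t\kappa\Big)\omega' .
\end{equation}
\end{itemize}
Terms with the factor $\eta$ are omitted if $\eta=0$.
\end{definition}

One arrives at \eqref{eq:weak} by testing the first and the last line of \eqref{eq:limit} with $\varphi$ and $\xi$ and adding the results. The pressure and the multiplier $\Lambda$ drop out.

\subsection{Main convergence result}
We call $\gamma^0\in H^2(I;\R^2)$ \emph{regular} if $|(\gamma^0)'|=1$, if $\gamma^0$ is injective on $\overline I$, and if, in the closed case, it is not a circle. A circle is degenerate because the constraints on length and enclosed area leave it no freedom to deform.

\begin{theorem}[From the bulk model to the Navier--Stokes--elastica system]\label{thm:main}
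Let $\gamma^0$ be regular.
\begin{itemize}
\item[(i)] {\rm (Initial data)} For $v^0\in H^1_{\Div}$ and $\gamma^1=v^0\circ\gamma^0$, there are data satisfying \eqref{eq:data} with
\[
E_*=\frac12\int_{\R^2}|v^0|^2+\frac m2\int_I|\gamma^1|^2+\frac\mu6\int_I|(\gamma^0)''|^2 .
\]
\item[(ii)] {\rm (Convergence)} For arbitrary data satisfying \eqref{eq:data} and arbitrary dissipative solutions, every limit $(\gamma,v)$ in Proposition~\ref{prop:comp} is a weak solution of \eqref{eq:limit}. For a.e.\ $t>0$ it satisfies
\begin{equation}\label{eq:energy}
\mathcal E_0(t)+\int_0^t\Big(\nu\int_{\R^2}|\nabla v|^2+\frac\eta3\int_I|\partial_t\kappa|^2\Big)\le E_* .
\end{equation}
\item[(iii)] {\rm (Existence)} For the data in {\rm (i)}, system \eqref{eq:limit} has a weak solution satisfying \eqref{eq:energy}, and $\mathcal J$ contains an interval $[0,T_*)$ with $T_*>0$. One has $\mathcal J=[0,\infty)$ if $E_*<\mu\pi^2/(6L)$ in the open case, and if $E_*<\mu c_*/(6L)$ in the closed case.
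\end{itemize}
\end{theorem}

The constant $c_*\approx112.4$ is the value of $L\int\kappa^2$ on the figure-eight elastica. {\sc M\"uller and Rupp} \cite{MR} proved that every closed immersed planar $H^2$-curve of length $L$ with $L\int\kappa^2<c_*$ is embedded.

\section{Traces and compactness in time}\label{sec:tools}

We use the following inequality from \cite{MZ}. If a Radon measure $\lambda$ on $\R^2$ satisfies $\lambda(B_\varrho(x))\le A\varrho$ for all balls, then $\int|f|\dd\lambda\le CA\int|\nabla f|\dd x$ for all $f\in C_c^1(\R^2)$.

\begin{lemma}[Traces]\label{lem:trace}
Every such measure satisfies
\begin{equation}\label{eq:trace}
\int|u|^2\dd\lambda\le CA\,\|u\|_{L^2(\R^2)}\|\nabla u\|_{L^2(\R^2)}\qquad\text{for all }u\in H^1(\R^2),
\end{equation}
where the trace is defined by density. If $\gamma\in H^2(I;\R^2)$ satisfies $|\gamma'|\ge\frac12$ and $\|\gamma''\|_{L^2}\le M$, then the image of ${\rm d}s$ under $\gamma$ is such a measure, with $A$ depending only on $M$ and $L$.
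\end{lemma}

\begin{proof}
For \eqref{eq:trace}, take $f=|u|^2$. Since $|\gamma'(s)-\gamma'(\sigma)|\le M|s-\sigma|^{1/2}$, we can split $I$ into a bounded number of intervals on which $|\gamma(s)-\gamma(\sigma)|\ge\frac14|s-\sigma|$. This gives the second claim.
\end{proof}

\begin{lemma}[Strong convergence]\label{lem:strong}
Let $(v_n)$ be bounded in $L^\infty(0,T;L^2(\R^2))\cap L^2(0,T;H^1(\R^2))$, and let $v$ belong to this space. Suppose that, for a.e.\ $t$, every weak $H^1$-limit of a subsequence of $(v_n(t))$ equals $v(t)$. Then $v_n\to v$ in $L^2(0,T;L^2_{\rm loc}(\R^2))$.
\end{lemma}

\begin{proof}
Fix a ball $B$ and put $a_n(t)=\|v_n(t)-v(t)\|_{L^2(B)}/(1+\|v_n(t)\|_{H^1})$. The numerators are uniformly bounded. For a.e.\ $t$ we have $a_n(t)\to0$: this is clear along subsequences on which the denominator diverges, and it follows from Rellich's theorem and the hypothesis along subsequences on which it is bounded. Thus $a_n\to0$ in $L^2(0,T)$. The Cauchy--Schwarz inequality gives $v_n\to v$ in $L^1(0,T;L^2(B))$, and the $L^\infty$-bound improves this to $L^2(0,T;L^2(B))$.
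\end{proof}

\section{Geometric rigidity}\label{sec:rig}

By \cite[Theorem~3.1]{FJM}, for every $H^1$-map $u$ on a rectangle there is $R\in SO(2)$ with $\|\nabla u-R\|_{L^2}\le C\|\dist(\nabla u,SO(2))\|_{L^2}$. The constant is uniform for rectangles of bounded aspect ratio. We apply this estimate cell by cell, as in \cite{FJM,MoMu}. The growth exponent $p>2$ provides a uniform estimate that replaces the one obtained from strain gradients in \cite[Section~4]{FM}.

\begin{lemma}[Rigidity on a thin strip]\label{lem:rig}
Let $M>0$, let $h$ be small depending on $M$, and let $y\in\mathcal A_h$ with $\mathcal W_h(y)\le M$. There are smooth maps $\gamma_y\colon\overline I\to\R^2$ and $\tau_y\colon\overline I\to\mathbb S^1$ such that, with $R_y=(\tau_y|\tau_y^\perp)$, $r_y=y-\gamma_y-hz\,\tau_y^\perp$, and $C=C(M)$,
\begin{itemize}
\item[(i)] $\|\gamma_y''\|_{L^2}+\|\tau_y'\|_{L^2}\le C$ and $\|\gamma_y'-\tau_y\|_{L^\infty}\le Ch^{1/2}$;
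\item[(ii)] $\|\nabla_hy-R_y\|_{L^2(\Omega)}\le Ch$;
\item[(iii)] $\|r_y\|_{L^2(\Omega)}\le Ch^2$ and $\|r_y\|_{L^\infty(\Omega)}\le Ch^{1+1/p}$;
\item[(iv)] $|\{(s,z):y(s,z)\in B_\varrho(x)\}|\le C\varrho$ for all balls.
\end{itemize}
\end{lemma}

\begin{proof}
We work with $u(s,z)=y(s,z/h)$ on $I\times(-\frac h2,\frac h2)$. Let $n=\lceil L/h\rceil$, $s_i=iL/n$, and $Q_i=(s_{i-1},s_{i+1})\times(-\frac h2,\frac h2)$, where $1\le i\le n-1$ in the open case and $i\in\Z/n\Z$ in the closed case. The numbers $\eps_i\ge0$ defined by $\eps_i^2=h^{-2}\int_{Q_i}W(\nabla u)$ satisfy $\sum_i\eps_i^2\le2Mh$.

By Lemma~\ref{lem:W}(i), the rigidity estimate, and Poincar\'e's inequality, there are rigid motions $u_i$ with gradients $R_i$ such that $u-u_i$ has mean zero on $Q_i$ and
\[
\int_{Q_i}\big(|\nabla u-R_i|^2+|\nabla u-R_i|^p+h^{-2}|u-u_i|^2\big)\le Ch^2\eps_i^2 .
\]
Morrey's inequality gives $|u-u_i|\le Ch\eps_i^{2/p}\le Ch^{1+1/p}$ on $Q_i$. Comparing the $L^2$-estimates on the overlap, we find
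\[
|R_i-R_{i+1}|+h^{-1}|u_i-u_{i+1}|\le C(\eps_i+\eps_{i+1})\quad\text{on }Q_i\cap Q_{i+1}.
\]

Let $(\theta_i)$ be a smooth partition of unity on $\overline I$ with $\theta_i=0$ outside $[s_{i-1},s_{i+1}]$ and $h|\theta_i'|+h^2|\theta_i''|\le C$. Put $\gamma_y=\sum_i\theta_iu_i(\cdot,0)$, and let $\tau_y$ be the normalization of $\sum_i\theta_iR_ie_1$. On $Q_i$ we then have
\[
|\gamma_y'-\tau_y|+h|\gamma_y''|+h|\tau_y'|+|R_y-R_i|+h^{-1}|\gamma_y+z\tau_y^\perp-u_i|\le C\sum_{|j-i|\le1}\eps_j .
\]
Squaring and summing, and using $\eps_i\le Ch^{1/2}$, we obtain (i)--(iii).

For $\varrho\le h$, \eqref{eq:area} bounds the measure in (iv) by $\pi\varrho^2/h\le\pi\varrho$. For $\varrho>h$, we use $|y-\gamma_y|\le h$ and apply Lemma~\ref{lem:trace} to $\gamma_y$.
\end{proof}

\section{Properties of the one-dimensional model}\label{sec:1d}

In this section, $(\gamma,v)$ has the regularity stated in Proposition~\ref{prop:comp} and satisfies $\partial_t\gamma=v\circ\gamma$. By \eqref{eq:trace}, $\gamma\in H^1(0,T;L^2(I))$ for all $T$. We split a test field into a part determined by the filament and a part that vanishes on it.

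\subsection{Hinge representation}
Put $b(x)=(1,x_1,x_2,|x|^2)$. The linear combinations of the components of $b$ are the stream functions of infinitesimal rigid motions. A \emph{hinge family} on a compact interval $J\subset\mathcal J$ is a family of such polynomials of the form
\begin{equation}\label{eq:hinge}
P_s(t,x)=P_0(t,x)+\frac12\int_0^s\alpha(t,\sigma)\,|x-\gamma(t,\sigma)|^2\dd\sigma .
\end{equation}
We require that $\alpha\in H^1(H^1(I))$, that the coefficients of $P_0$ lie in $H^1(0,\infty)$, and that both vanish for $t\notin J$. In the closed case we also require $P_L=P_0$, that is,
\begin{equation}\label{eq:closure}
\int_I\alpha\,b(\gamma)\dd s=0 .
\end{equation}

\begin{lemma}\label{lem:hinge}
Let $(\xi,\omega)$ satisfy \eqref{eq:test} and vanish for $t\notin J$. In the closed case, assume also that $\int_I\xi\cdot\gamma'^\perp=0$. Then there is a hinge family with $\alpha=\omega'$ such that, at $x=\gamma(t,s)$,
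\begin{equation}\label{eq:xi}
\nabla^\perp P_s=\xi,\qquad \nabla^\perp\partial_tP_s=\partial_t\xi-\omega\,\partial_t\gamma^\perp .
\end{equation}
If $\xi$ comes from a test field $\nabla^\perp\psi$ with $\psi$ compactly supported, the flux condition holds automatically, and we can arrange that also $P_s=\psi$ at $x=\gamma(t,s)$.
\end{lemma}

\begin{proof}
Let $a\in H^1(L^2(I))$ vanish for $t\notin J$ and satisfy $a'=-\xi^\perp\cdot\gamma'$. Such a function exists. Indeed, an integration by parts gives
\[
-\int_0^s\xi^\perp\cdot\gamma'=-\big[\xi^\perp\cdot\gamma\big]_0^s-\tfrac12\big[\omega|\gamma|^2\big]_0^s+\tfrac12\int_0^s\omega'|\gamma|^2 ,
\]
so we may take $a=-\xi^\perp\cdot\gamma-\frac12\omega|\gamma|^2+\frac12\int_0^s\omega'|\gamma|^2$. In the closed case, $a$ is periodic by the flux condition.

For a test field we take $a=\psi\circ\gamma$ instead. It lies in $H^1(L^2(I))$, as one sees by mollifying $\psi$ and using \eqref{eq:trace}, since $\partial_t\psi\in L^2(H^1)$ and $\nabla\psi$ is bounded. Its periodicity is the flux condition.

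In both situations, put
\[
P_s(x)=a(s)-\xi(s)^\perp\cdot(x-\gamma(s))+\tfrac12\omega(s)|x-\gamma(s)|^2 .
\]
Since $-(\xi^\perp)'=\omega\gamma'$, we get $\partial_sP_s=\frac12\omega'|x-\gamma(s)|^2$, which is \eqref{eq:hinge}. The coefficients of $P_s$ lie in $H^1(L^2(I))$. Averaging \eqref{eq:hinge} over $s$ therefore shows that those of $P_0$ lie in $H^1$. The first identity in \eqref{eq:xi} is clear, and the second is its time derivative.
\end{proof}

\begin{lemma}[Nondegeneracy]\label{lem:circle}
In the closed case, let $\gamma(0)$ be regular. Then the matrix $\int_Ib(\gamma(t))\otimes b(\gamma(t))$ is positive definite for all $t\in\mathcal J$.
\end{lemma}

\begin{proof}
The signed area $\frac12\int_I\gamma^\perp\cdot\gamma'$ has the time derivative $\int_I(v\circ\gamma)^\perp\cdot\gamma'$. This vanishes for smooth solenoidal $v$, hence for $v\in H^1_{\Div}$ by \eqref{eq:trace}. If the matrix were singular, $\Gamma(t)$ would lie on a line or a circle. As $\gamma(t)$ is closed and injective, it would be a circle of length $L$. Then $\gamma(0)$ would give equality in the isoperimetric inequality, which is excluded.
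\end{proof}

\subsection{Fields vanishing on the filament}
The next lemma uses a cut-off of the stream function, a device familiar from the study of small obstacles, see e.g.\ \cite{LT}.

\begin{lemma}\label{lem:fluid}
Assume Definition~\ref{def:limit}{\rm (a)}. Let $\zeta$ have compact support in $[0,\infty)\times\R^2$, with $\nabla\zeta\in L^\infty(W^{1,\infty})\cap H^1(L^2)$. If $\zeta$ and $\nabla\zeta$ vanish on $\Gamma(t)$ for all $t$, then $\mathcal F(v,v^0;\nabla^\perp\zeta)=0$.
\end{lemma}

\begin{proof}
We have $\int v\cdot\nabla^\perp\partial_t\zeta=-\int\curl v\,\partial_t\zeta$, and $v\otimes v\in L^2(L^2)$ by Ladyzhenskaya's inequality. Hence $\mathcal F(v,v^0;\nabla^\perp\zeta)$ is continuous under $L^2$-convergence of $\partial_t\zeta$, $\nabla^2\zeta$, and $\nabla\zeta(0)$.

Choose $0\le\vartheta\in C_c^\infty(B_2)$ with $\vartheta=1$ on $B_1$, and $f\in C^\infty(\R)$ with $f(0)=1$ and $f=0$ on $[\frac12,\infty)$. For small $\eps>0$, put
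\[
\chi_\eps(t,x)=f\Big(\frac1\eps\int_I\vartheta\Big(\frac{x-\gamma(t,\sigma)}\eps\Big)\dd\sigma\Big).
\]
Then $\chi_\eps=0$ where $\dist(x,\Gamma(t))\le\eps/2$, and $\chi_\eps=1$ where $\dist(x,\Gamma(t))\ge2\eps$. By Lemma~\ref{lem:trace}, the integrand is supported on a set of measure at most $C\eps$. Therefore $|\nabla^j\chi_\eps|\le C\eps^{-j}$ for $j\le2$, and $|\partial_t\chi_\eps|\le C\eps^{-3/2}\|\partial_t\gamma\|_{L^2(I)}$.

Where $\chi_\eps\ne1$, we have $|\zeta|+\eps|\nabla\zeta|\le C\eps^2$. Since $\Gamma(t)$ is a null set, it follows that $\chi_\eps\zeta\to\zeta$ in the sense described above. Finally, $\chi_\eps\zeta$ vanishes near $\{(t,x):x\in\Gamma(t)\}$, so Definition~\ref{def:limit}(a) applies to its mollifications.
\end{proof}

\section{Passage to the one-dimensional limit}\label{sec:passage}

Let $(y_h,v_h,\Sigma_h)$ be as in Proposition~\ref{prop:comp}. We apply Lemma~\ref{lem:rig} to $y_h(t)$ and call the resulting maps $\gamma_h(t)$, $\tau_h(t)$, $R_h(t)$, and $r_h(t)$. They are used only at fixed times, so no regularity or measurability in $t$ is needed for them.

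\subsection{Compactness}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
By the energy inequality, we may assume that $v_h\to v$ weakly$^*$ in $L^\infty(L^2)$ and that $\nabla v_h\wto\nabla v$ in $L^2(L^2)$. We fix $T$; a diagonal argument then covers all $T$.

\emph{Step 1: Deformations.} By Lemma~\ref{lem:rig}(iv) and \eqref{eq:trace}, $\partial_ty_h=v_h\circ y_h$ is bounded in $L^2((0,T)\times\Omega)$. Since $|y_h-\gamma_h|\le h$, we get
\[
\|\gamma_h(t)-\gamma_h(\tilde t)\|_{L^2}\le C\big(|t-\tilde t|^{1/2}+h\big).
\]
Moreover, $\gamma_h(t)$ is bounded in $H^2(I)$. By interpolation and the Arzel\`a--Ascoli argument, which tolerates the vanishing error $h$, a subsequence satisfies
\begin{equation}\label{eq:C1}
\sup_{t\le T}\Big(\|\gamma_h(t)-\gamma(t)\|_{C^1}+\|\tau_h(t)-\gamma'(t)\|_{L^\infty}\Big)\to0
\end{equation}
for some $\gamma$ with the stated properties. In addition, $\tau_h(t)\wto\gamma'(t)$ in $H^1(I)$ for every $t$. Assertion (i) follows from Lemma~\ref{lem:rig}.

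\emph{Step 2: Velocities.} Choose a countable set $\mathcal P\subset C_c^\infty(\R^2)$ such that $\mathcal P\cap C_c^\infty(O)$ is dense in $L^2(O)$ for every open set $O$. Let $\psi\in\mathcal P$, and consider a compact time interval on which $\supp\psi\cap\Gamma(t)=\emptyset$. For small $h$, the solid does not meet $\supp\psi$ during this interval. By \eqref{eq:mom}, the functions $t\mapsto\int v_h\cdot\nabla^\perp\psi$ are then bounded in $H^1$ on the interval, so they converge uniformly to their weak limit. Consequently, for a.e.\ $t$,
\[
\int v_h(t)\cdot\nabla^\perp\psi\to\int v(t)\cdot\nabla^\perp\psi\qquad\text{for all }\psi\in\mathcal P\text{ with }\supp\psi\cap\Gamma(t)=\emptyset .
\]

Fix such a $t$ with $v(t)\in H^1$, and let $\hat v$ be a weak $H^1$-limit of a subsequence of $(v_h(t))$. The function $\curl(\hat v-v(t))$ belongs to $L^2(\R^2)$ and vanishes outside the null set $\Gamma(t)$. Thus $\hat v-v(t)\in L^2(\R^2)$ is free of curl and divergence on the whole plane, and so it is zero. Lemma~\ref{lem:strong} gives (ii).

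\emph{Step 3: Traces.} Let $\chi\in C_c^\infty(\R^2)$ equal one on all solids up to time $T$. Applying \eqref{eq:trace} to $\chi(v_h-v)$ and using (ii), we get $(v_h-v)\circ y_h\to0$ in $L^2((0,T)\times\Omega)$. Next, $u\circ y_h\to u\circ\gamma$ for $u\in C_c^\infty$ by (i). By \eqref{eq:trace} and density, this extends to all $u\in L^2(0,T;H^1)$, in particular to $u=v$. This proves (iii).
\end{proof}

\subsection{Limiting strains and energies}
We introduce the scaled strain, the scaled strain rate, and the optimal bending strain with profile $\alpha$:
\[
G_h=\frac{\nabla_hy_h\,R_h^\top-\Id}h,\qquad D_h=\frac{e(v_h)\circ y_h}h,\qquad S[\alpha]=\alpha z\,\big(\gamma'^\perp\otimes\gamma'^\perp-\gamma'\otimes\gamma'\big).
\]
By Lemma~\ref{lem:rig}(ii), $G_h(t)$ is bounded in $L^2(\Omega)$, uniformly in $t$. If $\eta>0$, then $D_h$ is bounded in $L^2((0,\infty)\times\Omega)$, and we pass to a subsequence with $D_h\wto D$. We do not determine the weak limits completely. Only their pairings with $S[\alpha]$ are needed.

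\begin{lemma}[Identification of strain and strain rate]\label{lem:strain}\leavevmode
\begin{itemize}
\item[(i)] For every $t$ and every $\alpha\in H^1(I)$, we have $2\int_\Omega G_h:S[\alpha]\to\frac13\int_I\alpha\kappa$.
\item[(ii)] If $\eta>0$, then $\partial_t\kappa\in L^2(L^2)$, and for a.e.\ $t$ and all $\alpha\in L^2(I)$,
\[
2\int_\Omega D:S[\alpha]=\frac13\int_I\alpha\,\partial_t\kappa,\qquad 2\int_\Omega|D|^2\ge\frac13\int_I|\partial_t\kappa|^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) From $y_h=\gamma_h+hz\tau_h^\perp+r_h$ we get
\[
\tau_h\cdot G_h\tau_h=\frac{\tau_h\cdot\partial_sy_h-1}h=\frac{\tau_h\cdot\gamma_h'-1}h-z\,\tau_h'\cdot\tau_h^\perp+\frac{\tau_h\cdot\partial_sr_h}h .
\]
We multiply by $\alpha z$ and integrate over $\Omega$. The first term on the right does not depend on $z$ and drops out. In the last term we integrate by parts in $s$. By Lemma~\ref{lem:rig}(iii), the interior contribution is $O(h)$ and the boundary contribution is $O(h^{1/p})$. Hence
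\begin{equation}\label{eq:moment}
\int_\Omega\alpha z\,\tau_h\cdot G_h\tau_h\to-\frac1{12}\int_I\alpha\kappa .
\end{equation}
By \eqref{eq:C1}, we may replace $\gamma'$ by $\tau_h$ in $S[\alpha]$. The integrand $G_h:S[\alpha]$ then becomes $\alpha z(\tr G_h-2\tau_h\cdot G_h\tau_h)$. Since $\tr G_h=-h\det G_h\to0$ in $L^1(\Omega)$, (i) follows.

(ii) Put $j_h=-12h^{-1}\int_{-1/2}^{1/2}z\,|\partial_sy_h|\dd z$. Since $\partial_sy_h=\tau_h+hG_h\tau_h$, we have $|\partial_sy_h|=1+h\,\tau_h\cdot G_h\tau_h+O(h^2|G_h|^2)$. By \eqref{eq:moment} and dominated convergence in $t$, $j_h\to\kappa$ in the sense of distributions on $(0,\infty)\times I$.

Approximating $v_h$ in $H^1$ and using \eqref{eq:area}, we obtain $\partial_t\partial_sy_h=(\nabla v_h\circ y_h)\partial_sy_h$ in $L^1_{\rm loc}$. As $\partial_sy_h\ne0$ a.e., it follows that
\[
\partial_tj_h=-12\int_{-1/2}^{1/2}z\,D_h:\frac{\partial_sy_h\otimes\partial_sy_h}{|\partial_sy_h|}\dd z .
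\]
The map $a\mapsto a\otimes a/|a|$ is Lipschitz, and $\partial_sy_h\to\gamma'$ in $L^\infty(0,T;L^2(\Omega))$. Therefore
\[
\partial_t\kappa=-12\int_{-1/2}^{1/2}z\,\gamma'\cdot D\gamma'\dd z .
\]
Since $D$ is trace free, $D:S[\alpha]=-2\alpha z\,\gamma'\cdot D\gamma'$ and $|D|^2\ge2(\gamma'\cdot D\gamma')^2$. The first relation gives the identity, and the second gives the inequality by Cauchy--Schwarz in $z$.
\end{proof}

The next lemma is the planar incompressible version of the static result of \cite{MoMu}. We include the short proof.

\begin{lemma}[Elastic energies]\label{lem:gamma}\leavevmode
\begin{itemize}
\item[(i)] For every $t$, we have $\liminf_{h\to0}\mathcal W_h(y_h(t))\ge\frac\mu6\int_I\kappa(t)^2$.
\item[(ii)] For regular $\gamma^0$ there are $y_h^0\in\mathcal A_h$ with $y_h^0\to\gamma^0$ uniformly and $\mathcal W_h(y_h^0)\to\frac\mu6\int_I|(\gamma^0)''|^2$.
\end{itemize}
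\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:W}(ii),
\[
h^{-2}W(\nabla_hy_h)\ge\mu|\dev\sym G_h|^2\ge2\mu\,G_h:S[\alpha]-\mu|S[\alpha]|^2 .
\]
By Lemma~\ref{lem:strain}(i), the lower limit is at least $\frac\mu3\int\alpha\kappa-\frac\mu6\int\alpha^2$. Now let $\alpha\to\kappa$ in $L^2$.

(ii) We can approximate $\gamma^0$ in $H^2$ by smooth embedded unit-speed curves of length $L$, by mollifying, reparametrizing, and dilating. By a diagonal argument, we may therefore assume that $\gamma^0$ is smooth, with tangent $\tau$ and curvature $\kappa^0$. Let $Z_h(s,z)$ be the small solution of $Z_h-\frac12\kappa^0Z_h^2=hz$, and put $y_h^0=\gamma^0+Z_h\tau^\perp$. For small $h$ this map is injective, and $\det\nabla_hy_h^0=(1-\kappa^0Z_h)\,h^{-1}\partial_zZ_h=1$. Moreover,
\[
\nabla_hy_h^0\,(\tau|\tau^\perp)^\top=\Id+h\kappa^0z\,(\tau^\perp\otimes\tau^\perp-\tau\otimes\tau)+O(h^2).
\]
The claim follows from Lemma~\ref{lem:W}(ii).
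\end{proof}

\subsection{Mutual recovery fields}
We come to the central construction. It provides one sequence of fields that is adapted to the fluid, to the inertia of the solid, and to its elastic and viscous stresses. Property (iii) is the counterpart of \cite[Lemma~6.6]{FM}.

\begin{proposition}[Mutual recovery fields]\label{prop:rec}
Let $\gamma^0$ be regular, and let $(P_s)$ be a hinge family on $J\subset\mathcal J$ with density $\alpha$. There are fields $\varphi_h$, admissible in \eqref{eq:mom}, and a field $\varphi^*=\nabla^\perp\psi^*$ with the following properties. All of them, and $\psi^*$, are supported in a fixed compact subset of $J\times\R^2$.
\begin{itemize}
\item[(i)] The fields $\varphi_h$ are bounded in $L^\infty(W^{1,\infty})\cap H^1(L^2)$, $\varphi_h(t)\to\varphi^*(t)$ uniformly for each $t$, and $\nabla\varphi_h\to\nabla\varphi^*$ a.e. At $x=\gamma(t,s)$, we have $\psi^*=P_s$ and $\nabla\psi^*=\nabla P_s$.
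\item[(ii)] $(\partial_t\varphi_h)\circ y_h\to(\nabla^\perp\partial_tP_s)(\gamma)$ in $L^2(J\times\Omega)$.
\item[(iii)] $|e(\varphi_h)(t)|\le Ch$ on $y_h(t,\overline\Omega)$, and $h^{-1}e(\varphi_h)\circ y_h\to S[\alpha]$ strongly in $L^2(\Omega)$, for every $t\in J$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: The ansatz.} Let $c_h=\int_{-1/2}^{1/2}y_h\dd z$ be the mean centerline. It is continuous, and by Proposition~\ref{prop:comp} it converges to $\gamma$ uniformly and in $H^1(J;L^2(I))$. By Lemma~\ref{lem:rig}(iii), $|c_h-\gamma_h|\le Ch^{1+1/p}$. The embeddings $\gamma(t)$, $t\in J$, form a compact set in $C^1$. Hence, by \eqref{eq:C1}, there is $\delta>0$ such that for small $h$ and all $t\in J$,
\begin{equation}\label{eq:chord}
\delta|s-\sigma|-h\le|c_h(t,s)-c_h(t,\sigma)|\le2|s-\sigma|+h .
\end{equation}

In the open case, put $\alpha_h=\alpha$. In the closed case, \eqref{eq:closure} has to be restored for $c_h$. Choose a smooth $\tilde\gamma$ uniformly close to $\gamma$ on $J\times I$. By Lemma~\ref{lem:circle}, the matrices $\mathbf M_h(t)=\int_Ib(c_h)\otimes b(\tilde\gamma)$ have uniformly bounded inverses for small $h$, and they are bounded in $H^1(J)$. For $t\in J$, put
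\[
\alpha_h=\alpha-b(\tilde\gamma)\cdot\mathbf M_h^{-1}\int_I\alpha\,b(c_h)\dd s ,
\]
and put $\alpha_h=0$ otherwise. Then $\int_I\alpha_hb(c_h)=0$. By \eqref{eq:closure}, $\int_I\alpha\,b(c_h)\to0$ in $H^1(J)$. So in both cases $\alpha_h\to\alpha$ in $H^1(H^1(I))$.

We now define
\begin{equation}\label{eq:ansatz}
\begin{gathered}
P^h_\sigma(x)=P_0(x)+\frac12\int_0^\sigma\alpha_h(\tilde\sigma)\,|x-c_h(\tilde\sigma)|^2\dd\tilde\sigma,\qquad k(x,\sigma)=\big(|x-c_h(\sigma)|^2+h^2\big)^{-3},\\
w(x,\sigma)=\frac{k(x,\sigma)}{\int_Ik(x,\tilde\sigma)\dd\tilde\sigma},\qquad \psi_h(x)=\int_IP^h_\sigma(x)\,w(x,\sigma)\dd\sigma,\qquad \varphi_h=\nabla^\perp(\chi\psi_h).
\end{gathered}
\end{equation}
The time variable is suppressed, and $\chi\in C_c^\infty(\R^2)$ equals one on a large ball containing all solids for $t\in J$. In the closed case, $P^h_\sigma$ is periodic in $\sigma$. The field $\varphi_h$ is solenoidal and smooth in $x$, and its spatial derivatives are continuous in $(t,x)$.

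\emph{Step 2: Pointwise estimates.} The functions
\[
\Theta_h(t)=\|\partial_tc_h\|_{L^2(I)}+\|\partial_t\alpha_h\|_{L^2(I)}+|\partial_tP_0|
\]
are bounded in $L^2(J)$, where the last term denotes the norm of the coefficients. Fix $t\in J$ and $x\in\supp\chi$. Put $\ell=h+\dist(x,c_h(\overline I))$, and fix any $s$ with $|x-c_h(s)|\le\ell$. This parameter is kept frozen when we differentiate. With $d=\ell+|\sigma-s|$, \eqref{eq:chord} gives
\[
C^{-1}d\le|x-c_h(\sigma)|+h\le Cd .
\]
Since $\ell\le C$, it follows that $\int_Ik\ge C^{-1}\ell^{-5}$ and $w\le C\ell^5d^{-6}$. We will repeatedly use that $\int_Id^{-a}\dd\sigma\le C\ell^{1-a}$ for $a>1$. In particular, $\int_Iw\,|\partial_tc_h|\le C\ell^{-1/2}\Theta_h$.

Directly from the definition, $|\nabla^jk|\le C\ell^{-j}k$ and $|\nabla^j\partial_tk|\le C\ell^{-1-j}k\,|\partial_tc_h(\sigma)|$. By the quotient rule,
\begin{align*}
|\nabla^jw|&\le C\ell^{5-j}d^{-6}&&(j\le2),\\
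|\nabla^j\partial_tw|&\le C\ell^{4-j}d^{-6}\big(|\partial_tc_h(\sigma)|+\ell^{-1/2}\Theta_h\big)&&(j\le1).
\end{align*}
The difference $P^h_\sigma-P^h_s$ is an integral over an arc of length $|\sigma-s|$, on which $|x-c_h|\le Cd$. Hence
\begin{align*}
|\nabla^j(P^h_\sigma-P^h_s)|&\le Cd^{3-j}&&(j\le2),\\
|\nabla^j\partial_t(P^h_\sigma-P^h_s)|&\le C\Theta_hd^{3/2-j}&&(j\le1).
\end{align*}
As $\int_Iw\dd\sigma=1$, we have $\psi_h-P^h_s=\int_I(P^h_\sigma-P^h_s)\,w\dd\sigma$. The product rule and the Cauchy--Schwarz inequality now yield
\begin{equation}\label{eq:est}
\begin{aligned}
|\nabla^j(\psi_h-P^h_s)(x)|&\le C\ell^{3-j}&&(j\le2),\\
|\nabla^j\partial_t(\psi_h-P^h_s)(x)|&\le C\Theta_h\ell^{3/2-j}&&(j\le1).
\end{aligned}
\end{equation}

\emph{Step 3: Proof of {\rm (i)} and {\rm (ii)}.} By \eqref{eq:est}, $\|\chi\psi_h(t)\|_{W^{2,\infty}}\le C$ and $|\partial_t\varphi_h|\le C\Theta_h$. This gives the bounds in (i) and shows that $\varphi_h$ is admissible in \eqref{eq:mom}.

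Away from $\Gamma(t)$, the functions $\psi_h(t)$ converge locally uniformly with all derivatives. The limit is given by \eqref{eq:ansatz} with $(c_h,\alpha_h,h)$ replaced by $(\gamma,\alpha,0)$. In view of the $W^{2,\infty}$-bound, $\chi\psi_h(t)$ converges in $C^1(\R^2)$ to a function $\psi^*(t)$, and the second derivatives converge a.e. Taking $x=c_h(s)$ in \eqref{eq:est} gives the values of $\psi^*$ and $\nabla\psi^*$ on $\Gamma(t)$. This proves (i).

For $x=y_h(s,z)$, Lemma~\ref{lem:rig}(iii) gives $|x-c_h(s)|\le h$. So \eqref{eq:est} holds with this $s$ and with $h\le\ell\le2h$. In particular,
\[
|\partial_t\varphi_h-\nabla^\perp\partial_tP^h_s|\le C\Theta_hh^{1/2}\quad\text{at }x=y_h(s,z).
\]
By Step~1, the coefficients of $\partial_tP^h_s$ converge to those of $\partial_tP_s$ in $L^2(J;L^\infty(I))$. This proves (ii).

\emph{Step 4: Proof of {\rm (iii)}.} The field $\nabla^\perp P^h_s$ is an infinitesimal rigid motion. Hence
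\begin{equation}\label{eq:strainphi}
e(\varphi_h)=e\big(\nabla^\perp(\psi_h-P^h_s)\big)\quad\text{near }y_h(s,z),
\end{equation}
and \eqref{eq:est} gives the bound $Ch$. By dominated convergence, it remains to prove pointwise convergence for fixed $t\in J$, $s\in I$, and $z$.

The construction is invariant under rotations, so we may assume that $\gamma'(t,s)=e_1$. By Lemma~\ref{lem:rig}(iii) and \eqref{eq:C1},
\[
\tilde c_h(u):=\frac{c_h(s+hu)-c_h(s)}h\to(u,0)\ \text{ locally uniformly},\qquad \frac{y_h(s,z)-c_h(s)}h\to(0,z).
\]
Consider $\Psi_h(X)=h^{-3}(\psi_h-P^h_s)(c_h(s)+hX)$. Substituting $\sigma=s+hu$, we find
\[
\Psi_h(X)=\frac{\displaystyle\int\Big(\frac12\int_0^u\alpha_h(s+h\tilde u)\,|X-\tilde c_h(\tilde u)|^2\dd\tilde u\Big)\big(1+|X-\tilde c_h(u)|^2\big)^{-3}\dd u}{\displaystyle\int\big(1+|X-\tilde c_h(u)|^2\big)^{-3}\dd u}.
\]
The range of $u$ exhausts $\R$ as $h\to0$; in the closed case we take $|u|\le L/(2h)$. By \eqref{eq:chord}, for bounded $X$ the integrands and their $X$-derivatives up to order three are $O((1+|u|)^{-3})$, and the denominator is bounded away from zero. So $\Psi_h$ converges in $C^2_{\rm loc}$ to the same expression with $\tilde c_h(u)$ replaced by $(u,0)$ and $\alpha_h$ by the constant $\alpha(s)$.

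In the limit, the weight is even in $u-X_1$, whereas $\int_{X_1}^u\big((X_1-\tilde u)^2+X_2^2\big)\dd\tilde u$ is odd in $u-X_1$. Only the integral from $0$ to $X_1$ survives, and the limit is
\[
\Psi(X)=\alpha(s)\Big(\frac{X_1^3}6+\frac{X_1X_2^2}2\Big).
\]
At $X=(0,z)$ we have $\partial_1^2\Psi=\partial_2^2\Psi=0$ and $\partial_1\partial_2\Psi=\alpha(s)z$. By \eqref{eq:strainphi},
\[
h^{-1}e(\varphi_h)(y_h(s,z))\to e(\nabla^\perp\Psi)(0,z)=\alpha(s)z\,(e_2\otimes e_2-e_1\otimes e_1),
\]
and the right-hand side is $S[\alpha](s,z)$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Here $h$ is fixed.

\emph{Step 1: Approximation.} Choose a sequence $(\psi_i)\subset C_c^\infty(\R^2)$ such that each $\psi\in C_c^\infty(\R^2)$ is a $C^2$-limit of linear combinations of the $\psi_i$ with uniformly bounded supports. Let $V_n$ be the span of $\nabla^\perp\psi_1,\dots,\nabla^\perp\psi_n$. We seek $v_n(t)\in V_n$ and $X_n(t)\in{\rm id}+C_b^1(\R^2;\R^2)$ such that $\partial_tX_n=v_n\circ X_n$ and, with $y_n=X_n\circ y^0$ and $a_n=\partial_tv_n+(v_n\cdot\nabla)v_n$,
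\[
\int_{\R^2}\big(a_n\cdot\varphi+\nu\nabla v_n:\nabla\varphi\big)+\int_\Omega\Big(m_ha_n\cdot\varphi+\frac{2\eta_h}{h^2}e(v_n):e(\varphi)\Big)\circ y_n+\langle\Sigma_{y_n},e(\varphi)\rangle=0
\]
for all $\varphi\in V_n$. We write $\rho_n=1+h^{-1}m_h\mathbf 1_{y_n(t,\Omega)}$. The initial values are $X_n(0)={\rm id}$ and the projection of $v^0$ onto $V_n$ in $L^2(\rho_n(0)\dd x)$.

The matrix multiplying $\partial_tv_n$ is uniformly positive definite. By \eqref{eq:g}, the system is thus an ordinary differential equation in a Banach space with locally Lipschitz right-hand side. The maps $X_n(t)$ are area-preserving diffeomorphisms, so $y_n(t)\in\mathcal A_h$. Testing with $v_n$ gives
\begin{equation}\label{eq:galerkin}
\mathcal E_h(y_n(t),v_n(t))+\int_0^t\mathcal R_h(y_n,v_n)=\mathcal E_h(y^0,v_n(0))\le\mathcal E_h(y^0,v^0).
\end{equation}
Hence the solution is global. It satisfies \eqref{eq:mom} with $\Sigma=\Sigma_{y_n}$ for all $\varphi\in C_c^\infty([0,\infty);V_n)$.

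\emph{Step 2: Convergence.} By \eqref{eq:galerkin} and \eqref{eq:area}, $y_n$ is bounded in $L^\infty(0,T;W^{1,p})\cap W^{1,\infty}(0,T;L^2)$ for every $T$. Along a subsequence, $y_n\to y$ locally uniformly, $v_n\to v$ weakly$^*$ in the energy class, and $\Sigma_{y_n}\to\Sigma$ weakly$^*$ in $L^\infty$ with values in measures. The measures $\Sigma(t)$ are symmetric and supported in $y(t,\overline\Omega)$.

The determinant is weakly continuous in $W^{1,p}$, and the bound on the density of the image measure is stable under uniform convergence. Therefore $y(t)\in\mathcal A_h$. By \eqref{eq:area}, the indicator functions of $y_n(t,\Omega)$ converge weakly to that of $y(t,\Omega)$, and hence strongly in $L^2$ because the norms agree. We call the corresponding limit density $\rho$.

For each $i$, the functions $t\mapsto\int\rho_nv_n\cdot\nabla^\perp\psi_i$ are bounded in $H^1(0,T)$, so they converge to $\int\rho v\cdot\nabla^\perp\psi_i$ for a.e.\ $t$. Let $\hat v$ be a weak $H^1$-limit of a subsequence of $(v_n(t))$. Then $\int\rho(\hat v-v(t))\cdot\varphi=0$ for all $\varphi\in L^2_{\Div}$, whence $\hat v=v(t)$. By Lemma~\ref{lem:strong}, $v_n\to v$ in $L^2(0,T;L^2_{\rm loc})$.

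By \eqref{eq:area} and the density of continuous functions, $v_n\circ y_n\to v\circ y$ in $L^2((0,T)\times\Omega)$. This gives (a). Writing the integrals over $\Omega$ as integrals over the solid, we can pass to the limit in \eqref{eq:mom}. The choice of the $\psi_i$ then gives (b).

\emph{Step 3: The defect.} Let $0\le\theta\in C_c(0,\infty)$, $F_n=\nabla_hy_n$, and $F=\nabla_hy$. By \eqref{eq:galerkin} and the weak lower semicontinuity of kinetic energy and dissipation,
\[
\limsup_{n\to\infty}\int\theta\,\big(\mathcal W_h(y_n)-\mathcal W_h(y)\big)\dd t\le\int\theta\,\mathfrak d\dd t .
\]
The left-hand side is nonnegative by convexity, so $\mathfrak d\ge0$ a.e. Let $\Xi\in C_c(\R^2;\R^{2\times2})$ with $|\Xi|\le1$. We have $F_n\wto F$ in $L^p$, and $\partial_FK(F)$ and $\partial_FW(F)$ belong to $L^{p/(p-1)}$. Lemma~\ref{lem:W}(iv) therefore gives
\begin{align*}
\int\theta\,\langle\Sigma-\Sigma_y,\Xi\rangle\dd t
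&=\lim_{n\to\infty}\int\frac\theta{h^2}\int_\Omega\big(K(F_n)-K(F)-\partial_FK(F)[F_n-F]\big):\Xi\circ y_n\\
&\le C_0\limsup_{n\to\infty}\int\theta\,\big(\mathcal W_h(y_n)-\mathcal W_h(y)\big)\dd t\le C_0\int\theta\,\mathfrak d\dd t .
\end{align*}
Letting $\Xi$ run through a countable dense set, we obtain (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Take $y_h^0$ from Lemma~\ref{lem:gamma}(ii) and $v_h^0=v^0$. As in Step~3 of the proof of Proposition~\ref{prop:comp}, we have $v^0\circ y_h^0\to v^0\circ\gamma^0$ in $L^2(\Omega)$. This gives \eqref{eq:data} and the value of $E_*$.

(ii) A field as in Definition~\ref{def:limit}(a) vanishes near the solid for small $h$. So that property follows from \eqref{eq:mom} and Proposition~\ref{prop:comp}(ii). The regularity of $\partial_t\kappa$ for $\eta>0$ is contained in Lemma~\ref{lem:strain}.

Now let $\varphi=\nabla^\perp\psi$ be a test field, with $\psi$ compactly supported. Let $(P_s)$ be the hinge family from Lemma~\ref{lem:hinge}, so that $\alpha=\omega'$. Let $\varphi_h$ and $\varphi^*=\nabla^\perp\psi^*$ be given by Proposition~\ref{prop:rec}. We insert $\varphi_h$ in \eqref{eq:mom} and abbreviate $S_h=h^{-1}e(\varphi_h)\circ y_h$.

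\emph{Step 1: Fluid terms.} We have $v_h\to v$ strongly in $L^2(0,T;L^2_{\rm loc})$ and $\partial_t\varphi_h\wto\partial_t\varphi^*$ in $L^2$. Moreover, $\nabla v_h\wto\nabla v$, and $\nabla\varphi_h\to\nabla\varphi^*$ boundedly a.e. Together with the uniform convergence of $\varphi_h(0)$, this gives
\[
\mathcal F(v_h,v_h^0;\varphi_h)\to\mathcal F(v,v^0;\varphi^*).
\]
The function $\zeta=\psi-\psi^*$ satisfies the hypotheses of Lemma~\ref{lem:fluid}. Hence the limit equals $\mathcal F(v,v^0;\varphi)$.

\emph{Step 2: Inertia of the solid.} The term containing $v_h\otimes v_h:e(\varphi_h)$ is $O(h)$ by Proposition~\ref{prop:rec}(iii). By Propositions~\ref{prop:comp}(iii) and \ref{prop:rec}(ii), and by \eqref{eq:xi},
\[
m_h\iint(v_h\cdot\partial_t\varphi_h)\circ y_h\to m\iint\partial_t\gamma\cdot\big(\partial_t\xi-\omega\,\partial_t\gamma^\perp\big)=m\iint\partial_t\gamma\cdot\partial_t\xi .
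\]
Since $\varphi_h(0)\circ y_h^0\to\xi(0)$ uniformly, \eqref{eq:data} shows that the initial term tends to $m\int_I\gamma^1\cdot\xi(0)$.

\emph{Step 3: Elastic stress.} The measure $\Sigma_h-\Sigma_{y_h}$ has bounded mass and is supported on the solid, where $|e(\varphi_h)|\le Ch$. Its contribution is therefore $O(h)$. The matrix $S_h$ is bounded, symmetric, and trace free. Thus Lemma~\ref{lem:W}(iii) gives, for a.e.\ $t\in J$,
\[
\langle\Sigma_h,e(\varphi_h)\rangle=\frac1h\int_\Omega K(\nabla_hy_h):S_h+O(h)=2\mu\int_\Omega G_h:S_h+O(h).
\]
Now $G_h$ is bounded in $L^2(\Omega)$ and $S_h\to S[\omega']$ strongly. By Lemma~\ref{lem:strain}(i), the expression tends to $\frac\mu3\int_I\kappa\,\omega'$. It is bounded uniformly in $t$, so its time integral converges as well.

\emph{Step 4: Viscous stress of the solid.} The last term of \eqref{eq:mom} equals $2\eta_h\iint D_h:S_h$. If $\eta=0$, it is $O(\eta_h^{1/2})$, because $\eta_h\iint|D_h|^2$ is bounded. If $\eta>0$, we use that $D_h\wto D$ and $S_h\to S[\omega']$ in $L^2(J\times\Omega)$. By Lemma~\ref{lem:strain}(ii), the term then tends to $\frac\eta3\iint\partial_t\kappa\,\omega'$. Steps 1--4 prove \eqref{eq:weak}.

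\emph{Step 5: Energy inequality.} Along a further subsequence, $v_h(t)\to v(t)$ in $L^2_{\rm loc}$ and $\partial_ty_h(t)\to\partial_t\gamma(t)$ in $L^2(\Omega)$ for a.e.\ $t$. Now \eqref{eq:energy} follows from Definition~\ref{def:bulk}(c), weak lower semicontinuity, Lemma~\ref{lem:gamma}(i), and Lemma~\ref{lem:strain}(ii).

(iii) Existence follows from (i), Propositions~\ref{prop:exist} and \ref{prop:comp}, and (ii). The set $\mathcal J$ is relatively open and contains $0$. By Lemma~\ref{lem:gamma}(i), we have $L\int_I\kappa(t)^2\le6LE_*/\mu$ for every $t$.

In the open case, the smallness assumption gives $\int_I|\kappa|<\pi$. The tangent angle then ranges over an interval of length less than $\pi$. So $\gamma'(t)\cdot a>0$ on $\overline I$ for some vector $a$, and $\gamma(t)$ is injective. In the closed case, injectivity follows from the result of \cite{MR} quoted after the theorem.
\end{proof}

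\appendix
\section{Elementary estimates for the energy density}\label{sec:app}

\begin{lemma}\label{lem:W}
Let $\det F=1$, $R\in SO(2)$, and $A=FR^\top-\Id$.
\begin{itemize}
\item[(i)] $\dist^2(F,SO(2))\le CW(F)$ and $|F-R|^p\le C\big(|F-R|^2+W(F)\big)$.
\item[(ii)] $\tr A=-\det A$ and $W(F)\ge\mu|\dev\sym A|^2$. For $|A|\le1$, the two sides of this inequality differ by $O(|A|^4)$.
\item[(iii)] $|K(F)|\le C(1+W(F))$ and $|\dev K(F)-2\mu\dev\sym A|\le C\big(|A|^2+W(F)\big)$.
\item[(iv)] $W$ is convex, and there is $C_0$ such that for all $F_1,F_2\in\R^{2\times2}$,
\begin{multline*}
\big|K(F_2)-K(F_1)-\partial_FK(F_1)[F_2-F_1]\big|\\
\le C_0\big(W(F_2)-W(F_1)-\partial_FW(F_1):(F_2-F_1)\big).
\end{multline*}
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\lambda$ and $1/\lambda$ are the singular values of $F$, then $|F|^2-2=(\lambda-1/\lambda)^2\ge\dist^2(F,SO(2))$. By \eqref{eq:g}, $W(F)\ge C^{-1}(|F|^2-2)$ and $W(F)\ge C^{-1}|F|^p-C$. The first bound gives the first claim. The second claim is trivial for bounded $F$ and follows from the second bound for large $F$.

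(ii) The first identity restates $\det(\Id+A)=1$. It gives
\[
|F|^2-2=|A|^2-2\det A=2|\dev\sym A|^2 .
\]
The remaining claims follow from the convexity of $g$ and Taylor's formula.

(iii) The first bound follows from $|K(F)|\le C|F|^p$. It implies the second one for $|A|\ge1$. For $|A|\le1$, we use
\[
K(F)=2g'(|F|^2)\big(\Id+2\sym A+AA^\top\big),\qquad 2g'(|F|^2)=\mu+O(|A|^2).
\]

(iv) By \eqref{eq:g} and $g''\ge0$, we have $\partial_F^2W(F)[B,B]\ge C^{-1}(1+|F|)^{p-2}|B|^2$ and $|\partial_F^2K(F)|\le C(1+|F|)^{p-2}$ for all matrices $F$ and $B$. Now compare the integral remainders in Taylor's formula for $K$ and $W$.
\end{proof}

\end{document}
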